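\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ceils}[1]{\left\lceil #1 \right\rceil}

\begin{document}
\title{Chordal graph recognition from read-only memory\\
in linear time with $O(n)$ bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given an undirected graph with $n$ vertices and $m$ edges, the
chordality problem asks whether every cycle of length at least four has
a chord. We consider this problem when the adjacency lists can only be
read and workspace is scarce. We prove that chordality can be decided,
and a perfect elimination ordering produced, by a deterministic
algorithm that runs in $O(n+m)$ time and uses $O(n)$ bits. The classical
linear-time algorithms use $\Omega(n\lg n)$ bits. The best previous
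method with $O(n)$ bits, due to Chakraborty and Satti, relies on a
search that takes $O(m^2/n+m\lg n)$ time. Our bounds hold at every
density and for lists in arbitrary order. Within the same bounds we list
the maximal cliques of a chordal graph, and find a maximum independent
set and a minimum clique cover. The main new tool is a coarse form of
lexicographic search, whose progress can be recorded in $O(n)$ bits and
then retraced backwards.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple undirected graph with $V=\{1,\ldots,n\}$ and
$m$ edges. The graph is \emph{chordal} if it has no induced cycle of
length four or more. An ordering of $V$ is a \emph{perfect elimination
ordering} if the later neighbours of each vertex form a clique. Such an
ordering exists exactly when $G$ is chordal~\cite{FG65}. It describes a
Gaussian elimination without fill-in, and it is the starting point of
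most algorithms on chordal graphs.

Chordal graphs have been recognizable in linear time since the work of
Rose, Tarjan and Lueker~\cite{RTL76} in 1976. We ask whether this remains
possible with a constant number of \emph{bits} per vertex. Our machine is
a random-access machine with words of $\Theta(\lg n)$ bits. The input is
read-only and the output is a write-only stream. We assume only that the
adjacency list of a given vertex can be scanned in constant time per
entry. The lists need not be sorted or cross-linked.

We begin with the easy half of the problem, which is to check an ordering
that arrives one vertex at a time. Call the first later neighbour of a
vertex its \emph{parent}. An ordering is a perfect elimination ordering
if and only if the parent of each vertex $w$ is adjacent to all other
later neighbours of $w$~\cite{RTL76}. The \emph{checker} keeps two bits
per vertex, telling whether the vertex has arrived and whether it has
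been tested. When $v$ arrives, we make sure that it is new, and
temporarily mark its neighbours. The vertices with parent $v$ are
precisely the neighbours of $v$ that have arrived but are untested. We
test each of them by verifying that all its neighbours still to arrive
are marked. Every list is scanned $O(1)$ times, so the checker needs
$O(n+m)$ time and $O(n)$ bits.

Supplying the checker with an ordering is harder, for two reasons.
First, the standard searches keep a counter or a pointer for every
vertex. Second, they generate the ordering from its last vertex to its
first, whereas the checker needs the opposite direction. We cannot store
the ordering in order to reverse it, and we can afford to repeat a search
only a constant number of times.

Table~\ref{table} lists the known bounds. To our knowledge, it has been
open whether linear time and $O(n)$ bits can be achieved together. We
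show that they can.

\begin{table}[t]
\caption{\label{table}Algorithms for recognizing chordal graphs from
read-only memory. The time given for \cite{CS19} is that of the
underlying search.}
\begin{center}\small
\begin{tabular}{|l|c|c|}
\hline
\textbf{Authors} & \textbf{Workspace in bits} & \textbf{Running time}\\
\hline
Reif \cite{Rei84} with Reingold \cite{Rei08} & $O(\lg n)$ & $n^{O(1)}$\\
Chakraborty and Satti \cite{CS19} & $O(n)$ & $O(m^2/n+m\lg n)$\\
Tarjan and Yannakakis \cite{TY84} & $O(n\lg n)$ & $O(n+m)$\\
\hline
This paper & $O(n)$ & $O(n+m)$\\
\hline
\end{tabular}
\end{center}
\end{table}

Our algorithm cuts the graph into sets of $O(n/\lg n)$ vertices, on which
a standard search fits in the workspace. If all cliques have
$O(n/\lg^3 n)$ vertices, two rounds of cutting along small vertex sets
suffice (Section~\ref{sec:small}). To deal with larger cliques, we run a
lexicographic search that performs only $\lg^{O(1)}n$ refinements and
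summarizes all the others in one sign per vertex. During this search we
record a few clique separators in compressed form. Taken in reverse
order, they divide the graph into pieces to which the first method
applies (Section~\ref{sec:large}).

\section{Previous results}

This section recalls the searches on which we build, and what is known
when the workspace is restricted.

\subsection{Linear-time searches}

Lexicographic breadth-first search~\cite{RTL76} maintains an ordered
partition of the unvisited vertices. It visits a vertex of the first
class and splits every class into the neighbours and the non-neighbours
of that vertex. Maximum cardinality search~\cite{TY84} always visits a
vertex with the largest number of visited neighbours. On a chordal graph,
the reverse of either order is a perfect elimination ordering.
Klein~\cite{Kle96}, in his parallel algorithm, works with coarse ordered
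partitions that can be refined to such an ordering. We use partitions of
this kind too, but compute them differently.

\subsection{Algorithms with restricted workspace}

With $O(n)$ bits, breadth-first search and connected components take
linear time~\cite{EHK15}. Depth-first search in this setting was studied
in \cite{Asa14,EHK15,Hag18}. Elmasry, Hagerup and Kammer~\cite{EHK15}
also reverse a depth-first search at a coarse granularity, which is the
task that we face for a different search.

Chakraborty and Satti~\cite{CS19} gave time-space trade-offs for maximum
cardinality search and applied them to chordal graphs. With $O(n)$ bits
their search takes $O(m^2/n+m\lg n)$ time (see also \cite{CSS19}), a
bound that is cubic in $n$ on dense graphs. Linear time is possible if
the input may be overwritten~\cite{CSS19}, because almost $n\lg n$ bits
can then be freed inside the input. Chordality can also be decided in
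logarithmic space~\cite{Rei84,Rei08}, with a large polynomial running
time.

\section{Basic toolbox}

We assume that $n$ exceeds a suitable constant, and put
$\ell=\ceils{\lg n}$ and $s=\ceils{n/\ell}$. Thus the workspace consists
of $O(s)$ words. For a vertex set $X$, let $N(X)$ be the set of its
neighbours outside $X$, and let $\omega(X)$ be the size of a largest
clique in $X$. The \emph{components of $X$} are those of the induced
subgraph $G[X]$. We write $N[v]=N(v)\cup\{v\}$ and
$\vol(X)=\sum_{v\in X}(1+\deg v)$, where degrees refer to the input graph.

\subsection{Sets of vertices}

A \emph{choice dictionary}~\cite{HK16} (see also \cite{Hag18}) stores a
subset of $V$ in $O(n)$ bits. It supports insertion, deletion, membership
and the retrieval of some member in constant time, and it lists its
members in constant time each. With a few such dictionaries we can
explore a component $D$ of a stored set, and collect $N(D)$, in
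$O(\vol(D))$ time. The explored part is connected at every moment.

If $|X|=O(s)$, we can also attach a record of $O(1)$ words to each vertex
of $X$, by the usual ranking technique~\cite{Jac89}. Cut the bit vector
of $X$ into blocks of $\ceils{\ell/2}$ bits. Each nonempty block points
to the records of its members, which are stored consecutively, and the
offset of a member is found by table lookup. This takes $O(|X|)$ time to
set up and gives constant-time access.

Only a constant number of these structures will be in use at once. They
are initialized at the start in $O(n)$ time, and are emptied after each
use by deleting their members.

\subsection{Convex sets}

A set $W$ is \emph{convex} if it contains every induced path whose ends
lie in $W$~\cite{FJ86}. Equivalently, $N(C)$ is a clique for every
component $C$ of $V\setminus W$. Intersections of convex sets are convex.
If $W$ is convex, then $W\cap U$ is convex in $G[U]$ for every $U$, and
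every convex set of $G[W]$ is convex in $G$.

Chordality is preserved by deleting vertices and by contracting connected
sets. A set $X$ in a chordal graph spans at most $\omega(X)|X|$ edges, as
a perfect elimination ordering shows. The next lemma collects facts of a
standard kind (compare \cite{FJ86,Kle96,Shi84,TY84}). We prove them in
the form in which they are needed.

\begin{lemma}\label{convex}
Let $G$ be chordal and let $W$ be convex.
\begin{enumerate}
\item[(a)] If $D$ is connected and $S\subseteq N(D)$ is a clique, then
some vertex of $D$ is adjacent to all of $S$.
\item[(b)] If $v$ has the most neighbours in $W$ among the vertices
outside $W$, then $N(v)\cap W$ is a clique and $W\cup\{v\}$ is convex.
\item[(c)] Let $\mathcal F$ be a family of subsets of $W$ closed under
taking supersets, and let $B=\{v\notin W: N(v)\cap W\in\mathcal F\}$.
Then $W\cup B$ is convex. In particular, $W\cup N[u]$ is convex for every
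$u\in W$.
\item[(d)] Let $B\subseteq V\setminus W$ be such that $W\cup B$ is
convex. Let $D$ be a component of $B$, and let $C$ be the component of
$V\setminus W$ containing it. Then $C\cap B=D$. If $z$ is a vertex of $D$
with the most neighbours in $W$, then $N(C)=N(z)\cap W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation.
\begin{quote}
$(*)$ A vertex outside an induced path that is adjacent to both its ends
is adjacent to all its vertices.
\end{quote}
Otherwise, a gap between its neighbours on the path would give an induced
cycle of length at least four.

(a) Choose $z\in D$ with the most neighbours in $S$, and suppose that
$u\in S$ is not one of them. Take a shortest path from $z$ to $u$ in
$D\cup\{u\}$. By $(*)$, the vertex preceding $u$ is adjacent to every
neighbour of $z$ in $S$. It is also adjacent to $u$, contrary to the
choice of $z$.

(b) Let $C$ be the component of $V\setminus W$ containing $v$. By (a),
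$N(v)\cap W=N(C)$. Every component of $C\setminus\{v\}$ has its
neighbourhood inside the clique $N(C)\cup\{v\}$.

(c) Suppose that an induced path $a,a',\ldots,b$ has its ends in
$W\cup B$ and a nonempty interior outside $W\cup B$. The interior lies in
a component $C$ of $V\setminus W$. As $W$ is convex, we may assume that
$a\in B$, and hence $a\in C$. Since $a'\notin B$, some $u\in W$ is
adjacent to $a$ but not to $a'$. We have $u\ne b$, and by $(*)$ the
vertex $u$ is not adjacent to $b$. Since $u$ lies in the clique $N(C)$,
this rules out $b\in W$. So $b\in B$ and, symmetrically, some
$u'\in N(C)$ is adjacent to $b$ but not to $a$. The vertices $u$ and $u'$
are distinct and therefore adjacent. Follow the path from $a$ to the
first neighbour of $u'$, and then step to $u'$. This induced path
contains $a'$, and $u$ is adjacent to both its ends, contradicting $(*)$.

(d) Any two vertices of $C\cap B$ are joined by an induced path in $C$.
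By convexity this path lies in $B$, so $C\cap B=D$. Likewise, an induced
path from $u\in N(C)$ through $C$ to $D$ shows that $u\in N(D)$. Now
apply (a) to the clique $N(C)$.
\end{proof}

\subsection{Removable sets}

From now until the proof of Theorem~\ref{main}, we assume that $G$ is
chordal. Let $U$ be the set of vertices that have not yet been output. A
vertex may be output when its neighbours in $U$ form a clique. To
\emph{eliminate} a set is to output all its vertices according to this
rule. A set $X\subseteq U$ is \emph{removable} if $U\setminus X$ is
convex in $G[U]$, that is, if each component of $X$ has a clique as its
neighbourhood in $G[U]$. Here and in Section~\ref{sec:small},
neighbourhoods are taken in $G[U]$, and scans skip all other vertices.

\begin{lemma}\label{mcs}
A removable set $X$ with $|X|=O(s)$ can be eliminated in $O(\vol(X))$
time with $O(n)$ bits.
\end{lemma}

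\begin{proof}
Regard $U\setminus X$ as visited, order $X$ by maximum cardinality
search, and output the reverse order. This is correct by
Lemma~\ref{convex}(b). The initial numbers of visited neighbours are
found by scanning the lists of $X$. We sort them in rounds, where round
$j$ inspects the remaining vertices and extracts those with count $j$.
This costs $O(\vol(X))$ time. We keep the vertices of equal count in a
bucket, and the nonempty buckets in a sorted doubly linked list. An
increment or the extraction of a maximum then takes constant time, and
the structure occupies $O(s)$ words.
\end{proof}

\section{Elimination with small cliques}\label{sec:small}

In this section we eliminate a removable set of any size, provided that
its cliques are small. We first show how to cut such a set along $O(s)$
given vertices, and then how to choose these vertices.

\subsection{Cutting along a small set}

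Let $X$ be removable, let $Z\subseteq X$ have $O(s)$ vertices, and put
$W=U\setminus X$. The following procedure divides $X$ into parts and
\emph{releases} them one by one. The caller eliminates each released part
before the procedure resumes.

\begin{enumerate}
\item Use the search of Lemma~\ref{mcs} in $G[W\cup Z]$, without
producing output, to order $Z$ as $z_1,\ldots,z_r$ so that the neighbours
of $z_i$ in $W\cup\{z_{i+1},\ldots,z_r\}$ form a clique.
\item For $i=1,\ldots,r$, mark $N[z_i]$ and explore each unexplored
component $D$ of $X\setminus Z$ that is adjacent to $z_i$. If
$N(D)\subseteq N[z_i]$, release $D$. Otherwise call $D$ \emph{blocked}
and store one of its vertices. Afterwards release the components that
have no neighbour in $Z$.
\item Explore each blocked component $D$ again. Make a vertex a
\emph{candidate} if it has a neighbour in $Z$ that no earlier vertex of
this exploration has. Then go through the candidates in the same order,
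and discard a candidate if each of its neighbours in $Z$ is adjacent to
another candidate that has not been discarded. The survivors are the
\emph{representatives} of $D$.
\item Let $G'$ be obtained from $G[U]$ by contracting each blocked
component. Starting with $W$ visited, repeatedly select an unvisited
vertex of $G'$ with the most visited neighbours. If it belongs to $Z$,
visit it as a group by itself. If it is a blocked component $D$, let
$O_D\subseteq Z$ be the set of its unvisited neighbours, and visit
$D\cup O_D$ as one group.
\item Release the groups in reverse order.
\end{enumerate}

We cannot label every vertex with its component, so $G'$ is not directly
available. The representatives serve to simulate it.

\begin{lemma}\label{cut}
Each part is removable when it is released, and it consists of a subset
of $Z$ and at most one component of $X\setminus Z$. The procedure takes
$O(\vol(X))$ time and $O(n)$ bits.
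\end{lemma}

\begin{proof}
If $D$ is explored from $z_i$ in step~2, then
$z_i\in N(D)\subseteq W\cup\{z_i,\ldots,z_r\}$. Hence $N(D)$ is a clique
if and only if $N(D)\subseteq N[z_i]$. A component with no neighbour in
$Z$ is a component of $X$. So step~2 releases exactly the components
whose neighbourhoods are cliques.

The graph $G'$ is chordal and $W$ is convex in it. By
Lemma~\ref{convex}(b,c), the visited set is convex in $G'$ after each
group. A visited blocked component has no unvisited neighbour. The
neighbourhoods of the unvisited components therefore consist of original
vertices, and the visited set remains convex when the contractions are
undone. This justifies step~5.

To bound the space, fix any execution of step~4. The sets $O_D$ are
disjoint. They are nonempty, because $N(D)\setminus O_D$ is a clique by
Lemma~\ref{convex}(b), while $N(D)$ is not. Thus at most $|Z|$ components
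are blocked.

We claim that $D$ has at most $2|O_D|+1$ representatives. Consider the
clique $S=(N(D)\cap Z)\setminus O_D$. If $S$ is empty, every candidate
contributes a new vertex of $O_D$, and we are done. Otherwise, let $t$ be
the candidate that contributes the last new vertex of $S$. Apply
Lemma~\ref{convex}(a) to the part of $D$ explored up to and including
$t$. Some vertex of this part is adjacent to all of $S$, and it can only
be $t$. Every candidate after $t$ contributes a new vertex of $O_D$.
Every survivor before $t$ has a neighbour in $Z$ that it shares neither
with $t$ nor with another survivor, and this neighbour lies in $O_D$. The
claim follows, so there are $O(s)$ representatives in total.

Step~3 handles one component at a time, using at most $|Z|$ candidates
and one counter per vertex of $Z$. We label each representative with its
component. A vertex of $Z$ is adjacent to $D$ exactly when it is adjacent
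to a representative of $D$. Step~4 can now use the buckets of
Lemma~\ref{mcs}. The initial count $|N(D)\cap W|$ is found by exploring
$D$. When a vertex of $Z$ is visited, a scan of its list updates the
counts, and a time stamp ensures that each component is incremented only
once. The set $O_D$ is found by exploring $D$ again. Each list of $X$ is
scanned $O(1)$ times in all, and no other list is scanned.
\end{proof}

\subsection{Choosing the sets}

Put $\Delta=\ceils{n/\ell^2}$, and let $L$ induce a subgraph of maximum
degree at most $\Delta$. We traverse $G[L]$ as follows, with all
neighbourhoods taken in $G[L]$. The traversal builds a set $Z_1$ and a
collection of disjoint \emph{clusters}, whose union we call $P$.

\begin{enumerate}
\item If every visited vertex has been processed, visit any unvisited
vertex and make it a cluster by itself. Stop if there is none.
\item Otherwise, process a visited vertex $a$ by scanning its list. On
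meeting an unvisited neighbour $v$, explore the unvisited vertices from
$v$, one list at a time, until at least $s$ vertices are discovered or
the exploration ends. Visit the discovered vertices. If there are at
least $s$ of them, make them a cluster, visit all of $N[a]$, and add
$N[a]$ to $Z_1$. Repeat from step~1 when the list of $a$ is finished.
\end{enumerate}

\begin{lemma}\label{clusters}
The traversal takes $O(\vol(L))$ time and $O(n)$ bits, and $|Z_1|=O(s)$.
Every component of $L\setminus Z_1$ has $O(s)$ vertices in $P$. Every
component of $L\setminus(Z_1\cup P)$ has fewer than $s$ vertices.
\end{lemma}

\begin{proof}
Each list is scanned $O(1)$ times. Step~2 creates at most $\ell$
clusters, each with at most $s+\Delta$ vertices, so
$|Z_1|\le\ell(\Delta+1)=O(s)$.

The visited set stays convex in $G[L]$. In step~1, the new vertex lies in
an untouched component of $L$. In step~2, an exploration that discovers
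fewer than $s$ vertices absorbs a whole unvisited component. Any other
exploration has the effect of adding first $N[a]$ and then, in turn, the
closed neighbourhoods of the explored vertices. This preserves convexity
by Lemma~\ref{convex}(c).

Suppose that a cluster is created inside the unvisited component $C$.
Then $N(C)$ is empty or is a clique containing $a$, so
$N(C)\subseteq Z_1$. All earlier clusters lie outside $C$. Hence no
component of $L\setminus Z_1$ meets two clusters. Finally, each vertex
outside $Z_1\cup P$ was absorbed with a whole unvisited component of
fewer than $s$ vertices, and no edge joins two such components.
\end{proof}

The two procedures combine as follows. The exceptional set $Z_0$ in the
statement will be needed in Section~\ref{sec:large}.

\begin{theorem}\label{small}
Suppose that we are given a removable set $X$ and a set $Z_0\subseteq X$
with $|Z_0|=O(s)$ and $\omega(X\setminus Z_0)=O(n/\ell^3)$. Then $X$ can
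be eliminated in $O(\vol(X))$ time with $O(n)$ bits.
\end{theorem}

\begin{proof}
The graph $G[X\setminus Z_0]$ has $O(n^2/\ell^3)$ edges. So the set $H$
of its vertices of degree more than $\Delta$ has size $O(s)$. Apply
Lemma~\ref{clusters} to $L=X\setminus(Z_0\cup H)$, and then cut $X$ along
$Z=Z_0\cup H\cup Z_1$ by Lemma~\ref{cut}. A released part $X'$ contains
at most one component of $L\setminus Z_1$, so $Z'=X'\cap(Z\cup P)$ has
$O(s)$ vertices. Cut $X'$ along $Z'$. The components of $X'\setminus Z'$
have fewer than $s$ vertices, so the parts released this time have size
$O(s)$. Eliminate them by Lemma~\ref{mcs}. At each of the three levels,
the sets being handled partition $X$.
\end{proof}

\section{Elimination with arbitrary cliques}\label{sec:large}

In this section we divide an arbitrary chordal graph into sets that
satisfy the conditions of Theorem~\ref{small}. If $m\le n^{1.9}$, then
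$\omega(V)=O(n^{0.95})$ and that theorem already applies to $V$. We
therefore assume that $m>n^{1.9}$. An additional cost of
$n^{7/4}\ell^{O(1)}$ is then negligible.

\subsection{A coarse lexicographic search}

The search maintains a set $W$ of visited vertices and an ordered
partition of all of $V$ into \emph{classes}. Visited vertices remain in
their classes. A class is \emph{large} if it has more than $4s$ vertices,
so fewer than $\ell/4$ classes are large. The \emph{front} is the first
class with an unvisited vertex. Every vertex has a sign, which is
\emph{neutral}, \emph{positive} or \emph{negative}. Initially $W$ is
empty, $V$ is the only class, and all vertices are neutral.

Put $\tau=\ceils{n/\ell^7}$. A visited vertex $u$ divides a class $Y$
into two \emph{sides}, $Y\cap N[u]$ and $Y\setminus N[u]$. To
\emph{apply} $u$ to $Y$ is to make any one of the following moves whose
condition holds. At least one is always available.
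\begin{description}
\item[Promote.] If $|Y\cap N[u]|\le\tau$, make the unvisited neutral
vertices of $Y\cap N[u]$ positive.
\item[Demote.] If $|Y\setminus N[u]|\le\tau$, make the unvisited neutral
vertices of $Y\setminus N[u]$ negative.
\item[Split.] If both sides have more than $\tau/\ell$ vertices, replace
$Y$ by $Y\cap N[u]$ followed by $Y\setminus N[u]$.
\end{description}
A sign changes at most once, and never after its vertex is visited. There
are at most $\ell^8$ classes. The splits form a binary tree, which we
store together with the splitting vertices. From this tree we can compute
any present or former class, or the union of the classes preceding it, in
$n\ell^{O(1)}$ time and $O(n)$ bits. A vertex applied to a class counts
as applied to all its descendants.

The search repeats the following steps until $W=V$.
\begin{enumerate}
\item Choose a \emph{batch} $B$ in the front $Y$. If $Y$ is not large,
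let $B=Y\setminus W$. Otherwise take all unvisited positive vertices of
$Y$. If there are none, take the unvisited neutral vertex of $Y$ with the
smallest number. If there is none, take $Y\setminus W$, which is then
entirely negative.
\item Add $B$ to $W$.
\item Apply visited vertices to large classes until, if the front is
large, every vertex of $W$ has been applied to it.
\end{enumerate}
The next two lemmas hold for any schedule of moves in step~3, including
one that applies a vertex repeatedly.

\begin{lemma}\label{prefix}
The union of $W$ with any initial sequence of classes is always convex.
In particular, $W$ is convex.
\end{lemma}

\begin{proof}
Suppose that $u$ splits $Y$, and let $A$ be the union of $W$ and the
classes before $Y$. The only new set to consider is
$(A\cup Y)\cap(A\cup N[u])$, which is convex by Lemma~\ref{convex}(c).

When a batch is visited, the only new set is $W\cup B$. The classes
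before the front $Y$ lie in $W$, so $W\cup Y$ is convex. This settles the
case $B=Y\setminus W$.

In the other cases $Y$ is large. List the vertices applied to it in
order, as $u_1,\ldots,u_k$. Define a bit string $r$ by letting $r_j=0$
for a promotion and $r_j=1$ for a demotion. For a split, let $r_j=1$
exactly if $Y\subseteq N[u_j]$. Give each unvisited vertex $v$ the string
whose $j$-th bit tells whether $v$ is adjacent to $u_j$. If $v\in Y$, its
sign was set at the first position where this string differs from $r$.
Thus $v$ is positive, neutral or negative according to whether its string
is lexicographically greater than, equal to, or smaller than $r$.

Having a string greater than $r$ is preserved by adding neighbours in
$W$. Apply Lemma~\ref{convex}(c) to this property and intersect with
$W\cup Y$. This shows that $W\cup B$ is convex for a positive batch. If
$Y$ has no unvisited positive vertex, the same argument with ``at least
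$r$'' shows that $W\cup Y^0$ is convex, where $Y^0$ is the set of
unvisited neutral vertices of $Y$. Every vertex of $W$ occurs among the
$u_j$, so all vertices of $Y^0$ have the same neighbours in $W$.
Lemma~\ref{convex}(b), used in $G[W\cup Y^0]$, allows us to visit any one
of them.
\end{proof}

\begin{lemma}\label{signs}
If a clique $Q$ lies in one class, and its vertices are all positive or
all negative, then $|Q|\le\tau$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{prefix} and~\ref{convex}(b), the sequence of batches can
be refined to an order of $V$ in which the earlier neighbours of each
vertex form a clique.

Suppose that $Q$ is positive, and let $w$ be its last vertex. It became
positive when some neighbour $u$ was applied to a class $Y\supseteq Q$.
Both $u$ and the other vertices of $Q$ are earlier neighbours of $w$.
Hence $Q\subseteq Y\cap N[u]$, and this side has at most $\tau$ vertices.

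Suppose that $Q$ is negative, and let $w$ be its first vertex. It became
negative when some earlier non-neighbour $u$ was applied to a class
$Y\supseteq Q$. A vertex of $Q$ adjacent to $u$ would have both $u$ and
$w$ as earlier neighbours, which is impossible. Hence
$Q\subseteq Y\setminus N[u]$, and this side has at most $\tau$ vertices.
\end{proof}

\subsection{Running the search in linear time}

Labelling each vertex with its class could take $\Theta(n\lg\lg n)$ bits.
We therefore store only the front explicitly. The work on the other large
classes is delayed and grouped by a short bit pattern, much as in the
method of the Four Russians~\cite{ADKF70}.

In step~3 we go through the batch. Each vertex $u$ is appended to a
\emph{pending list} and, if the front is large, is applied to the front
at once. We maintain the invariant that a vertex which has left the
pending list has been applied to every large class. This meets the
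requirement of step~3. Three routines are involved.

\paragraph{Reset.}
Apply every pending vertex to every large class, computing the classes
and their sides explicitly and splitting where necessary. Empty the
pending list and find the front. Store dictionaries for the front and for
its unvisited vertices of each sign. Store the union $\Lambda$ of the
other large classes. From each of these classes pick any $2\tau+1$
vertices as \emph{samples}, and label them with their class. We reset at
the start, immediately after a batch exhausts the front, and after a
split made by either routine below.

\paragraph{Applying $u$ to the front.}
A scan of the list of $u$ gives the sizes of both sides. If both exceed
$\tau$, we split and reset. Otherwise we promote or demote. A promotion
takes another scan. For a demotion, we mark $N[u]$ and go through the
unvisited neutral vertices of the front. Each of them is a neighbour of
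$u$ or ceases to be neutral.

\paragraph{Flush.}
When the pending list reaches $\ceils{\sqrt n}$ vertices, we apply them
to the classes in $\Lambda$ and empty the list. The \emph{type} of $u$ is
the set of these classes in which $N[u]$ contains a majority of the
samples. It is found by one scan, and there are $O(n^{1/4})$ possible
types. For each type, we compute the union $M$ of its classes and a
dictionary of the unvisited neutral vertices of $M$. Then, for each
pending $u$ of this type, one scan determines
\[
e=|N[u]\cap(\Lambda\setminus M)|+|M\setminus N[u]|.
\]
If $e\le\tau$, we may demote in all classes within $M$ and promote in all
classes within $\Lambda\setminus M$. We do so simultaneously, in the same
way as for the front, without identifying individual classes. If
$e>\tau$, some class contributes more than $\tau/\ell$ to $e$. Its
contribution is the size of one side, and its other side contains at
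least $\tau+1$ samples. So $u$ may split this class. We find the class by
explicit computation, split it, and reset, which ends the flush.

\begin{lemma}\label{time}
The search takes $O(m)+n^{7/4}\ell^{O(1)}$ time and $O(n)$ bits.
\end{lemma}

\begin{proof}
Each node of the tree of splits is split at most once and exhausted at
most once. So there are $O(\ell^8)$ resets, and each costs
$n^{3/2}\ell^{O(1)}$. There are at most $\sqrt n$ flushes, and each spends
$n^{5/4}\ell^{O(1)}$ time on grouping by type and building the sets $M$.
Between two resets, the smallest unvisited neutral vertex of the front is
found with a pointer that moves once from $1$ to $n$. All remaining work
is charged to $O(1)$ scans per vertex and to the at most $n$ changes of
sign. Besides a constant number of dictionaries, we store
$O(\ell\tau+\sqrt n+\ell^8)=O(s)$ words.
\end{proof}

\subsection{Checkpoints}

We now record enough of the search to retrace it. Just before a batch $B$
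is added to $W$, we explore its components one at a time. We call them
\emph{units}. For a unit $D$, let $C(D)$ be the component of
$V\setminus W$ containing it, and let $S(D)=N(C(D))$. Let $z(D)$ be a
vertex of $D$ with the most neighbours in $W$. By Lemma~\ref{convex}(d),
\begin{equation}\label{unit}
C(D)\cap B=D \qquad\text{and}\qquad S(D)=N(z(D))\cap W.
\end{equation}
So we obtain the clique $S(D)$ without exploring $C(D)$. If a unit $D'$
is examined after $D$, then $C(D')$ is contained in $C(D)\setminus D$ or
is disjoint from $C(D)$.

Put $\alpha=\ceils{n/\ell^3}$ and $\beta=\ceils{n/\ell^6}$. One more bit
per vertex tells whether the vertex is \emph{covered}; initially none is.
A unit $D$ becomes a \emph{checkpoint} if at least one of the following
holds.
\begin{enumerate}
\item[(i)] $|D|\ge\beta$.
\item[(ii)] Some vertex of $D$ has at least $\alpha$ neighbours outside
$W$, and $S(D)$ has at least $\beta$ uncovered vertices. In this case we
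cover all of $S(D)$.
\end{enumerate}
These tests take $O(\vol(D))$ time. Each condition holds at most
$n/\beta$ times, so there are at most $2\ell^6$ checkpoints.

For each checkpoint we store $z(D)$, the tree node of the current front
$Y$, and the list of positive vertices in $S(D)\cap Y$. We also store the
smallest unvisited neutral vertex $\theta$ of $Y$, with $\theta=n+1$ if
there is none. By Lemma~\ref{signs}, all these records together occupy
$O(\ell^6\tau)=O(s)$ words.

\begin{lemma}\label{decode}
After the search, the clique $S(D)$ of a checkpoint can be recovered from
its record, the tree of splits and the final signs, in $n\ell^{O(1)}$
time with $O(n)$ bits.
\end{lemma}

\begin{proof}
Write $z=z(D)$, and consider the classes as they were when $D$ was
examined. The classes before $Y$ were entirely visited, so all neighbours
of $z$ in them belong to $S(D)$.

No vertex $v\in S(D)$ lay in a class after $Y$. Otherwise, the vertex $u$
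whose split separated $z$ from $v$ would satisfy $z\in N[u]$ and
$v\notin N[u]$. But then $u$ is a visited neighbour of $z$, so both $u$
and $v$ lie in the clique $S(D)$, a contradiction.

It remains to recover $S(D)\cap Y$. No ancestor of $Y$ had been
exhausted. Every visited vertex of $Y$ was therefore positive, or had
been chosen as the smallest unvisited neutral vertex of a class
containing $Y$. The positive ones in $S(D)$ are in the record. The others
are smaller than $\theta$ and remain neutral to the end. Conversely, a
vertex of $Y$ that is smaller than $\theta$ and neutral at the end was
already visited, by the definition of $\theta$. Intersecting this set
with $N(z)$ completes $S(D)$.
\end{proof}

The \emph{piece} $X(D)$ of a checkpoint $D$ is $C(D)$ minus the sets
$C(D')$ of all later checkpoints $D'$. The \emph{root piece} consists of
the vertices that lie in $C(D)$ for no checkpoint $D$. The pieces
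partition $V$, and $D\subseteq X(D)$.

\begin{lemma}\label{pieces}
Let $Q$ be a clique in the root piece, or in $X(D)\setminus D$ for a
checkpoint $D$. Then $|Q|=O(n/\ell^3)$.
\end{lemma}

\begin{proof}
In the second case, (\ref{unit}) shows that all of $Q$ is visited after
the batch of $D$. So in both cases no unit meeting $Q$ is a checkpoint.
Vertices of $Q$ in the same batch lie in the same unit. By (i), each
batch thus contains fewer than $\beta$ of them.

We may assume that $|Q|>\alpha$. Order $Q$ by batches, and obtain $Q^*$
by removing the last $\alpha$ vertices. A unit $F$ that meets $Q^*$
satisfies the first half of (ii), so it fails the second. Moreover,
$S(F)$ contains all vertices of $Q$ from earlier batches. Considering the
most recently visited such unit, we see that at every moment fewer than
$2\beta$ vertices of $Q^*$ are visited but uncovered. Only visited
vertices are ever covered. Hence each checkpoint covers fewer than
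$2\beta$ new vertices of $Q^*$, and fewer than $2\beta$ remain uncovered
at the end.

Let $F$ be a checkpoint that covers a new vertex of $Q^*$. In the second
case, $F$ comes after $D$. So in both cases $C(F)\cap Q=\emptyset$, by the
definition of the pieces. Suppose that a later checkpoint $F'$ has
$C(F')\subseteq C(F)$. Any vertex of $Q\cap S(F')$ lies outside $C(F)$
and has a neighbour in it. It thus belongs to $S(F)$ and is covered
already. Consequently, the checkpoints $F$ that cover new vertices of
$Q^*$ have disjoint sets $C(F)$. By (ii), each of these sets has more
than $\alpha$ vertices. We conclude that
\[
|Q|\le\alpha+2\beta+2\beta n/\alpha=O(n/\ell^3).\qedhere
\]
\end{proof}

\subsection{The complete algorithm}

We run the search and then take the checkpoints from last to first. For
each checkpoint $D$, we recover $S(D)$, explore the component of
$U\setminus S(D)$ containing $z(D)$, and eliminate it by
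Theorem~\ref{small}. Finally we eliminate the remaining vertices by the
same theorem. This gives our main result.

\begin{theorem}\label{main}
Given read-only adjacency lists of a graph with $n$ vertices and $m$
edges, one can decide whether the graph is chordal and, if so, output a
perfect elimination ordering, deterministically in $O(n+m)$ worst-case
time with $O(n)$ bits of workspace.
\end{theorem}

\begin{proof}
Suppose first that $G$ is chordal. The case $m\le n^{1.9}$ follows from
Theorem~\ref{small}, so let $m>n^{1.9}$.

When the turn of $D$ comes, we have inductively that $U$ is the
intersection of the sets $V\setminus C(D')$ over all later checkpoints
$D'$. Each of these sets is convex, so $U$ is convex. An induced path in
$C(D)$ between two vertices of $X(D)=C(D)\cap U$ therefore stays in $U$.
Thus $X(D)$ is connected, and its neighbours in $U$ lie in the clique
$S(D)$. It follows that $X(D)$ is removable and is exactly the component
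that we explore.

Let $Y$ be the class recorded for $D$. If $Y$ is not large, take
$Z_0=X(D)\cap Y$, which contains $D$ and has at most $4s$ vertices. If
$Y$ is large, take $Z_0=\emptyset$. In this case $D$ is a single vertex,
or is all positive, or is all negative, so $\omega(D)\le\tau$ by
Lemma~\ref{signs}. In either case Lemma~\ref{pieces} gives
$\omega(X(D)\setminus Z_0)=O(n/\ell^3)$, and Theorem~\ref{small} applies.
It also applies, with $Z_0=\emptyset$, to the root piece, which is all of
$U$ at the end.

The volumes of the pieces sum to $n+2m$, and so do those of the units.
By Lemmas~\ref{time} and~\ref{decode}, the total time is
$O(m)+n^{7/4}\ell^{O(1)}=O(m)$. The workspace is $O(n)$ bits throughout.

On an arbitrary graph, we run the same algorithm while counting its steps
and checking its memory accesses. We reject if it attempts an invalid
operation or exceeds the time or space bound proved for chordal graphs.
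Its output goes to the checker of Section~1, which has separate memory.
We accept if the checker confirms a perfect elimination ordering of all
$n$ vertices. This happens exactly when $G$ is chordal. After accepting,
we run the algorithm again to write out the ordering.
\end{proof}

\begin{corollary}
In $O(n+m)$ time and with $O(n)$ bits, one can list the maximal cliques
of a read-only chordal graph, output a maximum clique, a maximum
independent set and a minimum clique cover, and compute the chromatic
number and the treewidth.
\end{corollary}

\begin{proof}
We use the classical rules (see \cite{FG65,Gav72}). Let $K_v$ consist of
$v$ and its later neighbours. This set is available when $v$ is output,
and every maximal clique has this form. The clique $K_v$ fails to be
maximal exactly when some $w$ with parent $v$ has $|K_w|=|K_v|+1$.
Indeed, such a $w$ extends $K_v$; conversely, the last vertex that
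extends $K_v$ has parent $v$. The checker scans all vertices with parent
$v$ when $v$ arrives, so it can test this condition.

One run finds $\omega(V)$ and another outputs a clique of that size. The
chromatic number is $\omega(V)$ and the treewidth is $\omega(V)-1$.
Finally, select each arriving vertex that has no selected neighbour. The
selected vertices are independent and their cliques $K_v$ cover $V$, so
both the independent set and the cover are optimal.
\end{proof}

\section{Conclusions}

Chordal graphs can be recognized from read-only adjacency lists in linear
time with a constant number of bits per vertex. The same resources
suffice to produce a perfect elimination ordering and to solve the
standard clique and independence problems on these graphs.

Our ordering need not be the reverse of a maximum cardinality search or
of a lexicographic breadth-first search, and we do not know whether these
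searches themselves can be carried out within the same bounds. It also
remains to be seen whether, in linear time and with $O(n)$ bits, one can
output a chordless cycle of a rejected graph or an optimal colouring of
an accepted one.

\end{document}
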